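\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniform Roe algebra rigidity]{A short proof of general uniform Roe algebra rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Braga, Farah, and Vignati: two uniformly locally finite coarse spaces with isomorphic uniform Roe algebras are bijectively coarsely equivalent, provided that one of them has property~A. The spaces need not be metrizable, countable, or connected. The bijection comes from an alternative valid for every unitary matrix, and Bang's choice of signs shows that it is a coarse equivalence. The proof does not use nuclearity, operator norm localization, colourings, or pavings.
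\end{abstract}
\maketitle

\section{Introduction}\label{S.intro}

This note is about recovering a coarse space from its uniform Roe algebra. For a uniformly locally finite coarse space $X$, the bounded matrices supported on entourages form a $^*$-algebra $\cstu[X]$ of operators on $\ell_2(X)$, and the uniform Roe algebra $\cstu(X)$ is its norm closure. These algebras originate in Roe's work on index theory (see \cite{Roe}). A bijective coarse equivalence merely relabels the basis, so it induces an isomorphism between the algebras. Rigidity is the question of the converse.

\begin{problem}\label{Prob}
Does the \cstar-algebra $\cstu(X)$ determine the uniformly locally finite coarse space $X$ up to bijective coarse equivalence?
\end{problem}

For metric spaces with property~A, \v{S}pakula and Willett \cite{SW} obtained a coarse equivalence, and White and Willett \cite{WW} a bijective one. Property~A was later removed from these two results in \cite{BBFKVW} and \cite{Vig}, respectively. The study of nonmetrizable spaces, where one cannot diagonalize over the entourages, began in \cite{BF}. Braga, Farah, and Vignati then proved the following as \cite[Theorem~1.3]{BFV}.

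\begin{theorem}\label{T.main}
Let $(X,\cE)$ and $(Y,\cF)$ be uniformly locally finite coarse spaces, and assume that $Y$ has property~A. Then these conditions are equivalent.
\begin{enumerate}
\item\label{M1} There is a bijective coarse equivalence $X\to Y$.
\item\label{M2} Some isomorphism $\cstu(X)\to\cstu(Y)$ maps $\ell_\infty(X)$ onto $\ell_\infty(Y)$.
\item\label{M3} $\cstu[X]$ and $\cstu[Y]$ are isomorphic as $^*$-algebras.
\item\label{M4} $\cstu(X)$ and $\cstu(Y)$ are isomorphic as \cstar-algebras.
\end{enumerate}
\end{theorem}

The equivalence of the first three conditions goes back to \cite[Theorem~8.1]{BF}, and the substantial implication is \eqref{M4}~$\Rightarrow$~\eqref{M1}. We know of two earlier proofs of it. The one in \cite{BFV} transfers property~A to $X$ through nuclearity, and extends Sako's theorem on operator norm localization \cite{Sako} to coarse spaces. A chain of approximation lemmas then gives uniform estimates, which graph colourings turn into coarse maps. The other is due to Zhang \cite{Zhang}, who proved more: Problem~\ref{Prob} has a positive answer without property~A. He first constructs a coarse equivalence, using a random diagonal unitary, edge colourings, and a paving lemma. To make it bijective, he partitions $X$ so that certain compressions become invertible, and builds from their polar parts a Murray--von Neumann equivalence in a matrix amplification.

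Our purpose is to give a simpler proof of Theorem~\ref{T.main}. As in \cite{SW}, the isomorphism is implemented by a unitary $U\colon\ell_2(X)\to\ell_2(Y)$, and we look for the equivalence among the large entries of $U$. Call a matrix a \emph{ghost} if its entries vanish at infinity. There are three steps, independent of one another.
\begin{enumerate}
\item[(a)] Every map $f\colon X\to Y$ with $\inf_x|U_{f(x)x}|>0$ is coarse (Lemma~\ref{L.Bang}).
\item[(b)] If a submatrix $T$ of $U$ is a ghost, then $TT^*$ is a ghost in $\cstu(Y)$ (Lemma~\ref{L.square}). By property~A, $T$ is therefore compact.
\item[(c)] For any unitary matrix $U$, either some submatrix is a noncompact ghost, or some bijection $f$ satisfies $\inf_x|U_{f(x)x}|>0$ (Lemma~\ref{L.alternative}).
\end{enumerate}

The savings come from the proof of (a) and from the use of (c). For (a), which was obtained by colouring and paving in \cite[\S\S5--6]{Zhang}, we borrow the extremal choice of signs from Bang's solution of the plank problem \cite{Bang}. It produces one operator that detects the whole image of an entourage, so nothing has to be partitioned. Step (c) gives the bijection directly, with no preliminary coarse equivalence to correct. It also reduces the role of property~A to the elementary fact that ghosts in $\cstu(Y)$ are compact.

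The other ideas are known. The fourth moment computation in (b) is that of \cite[Lemma~4.2]{Zhang}, applied here to submatrices instead of full rows. In (c), the passage from a norm estimate to a bijection through Hall's theorem is due to White and Willett \cite[\S6]{WW}, and counterexamples are assembled into a ghost in the spirit of \cite[Lemma~5.6]{BFV}.\footnote{We follow the numbering of the January 2020 arXiv version of \cite{BFV}. According to \cite[\S1.1]{Vig}, Vignati's habilitation thesis simplifies the proof of White and Willett's estimate for metric spaces with property~A. We have not seen that argument.} Apart from textbook analysis, we quote only the theorems of Hall and Cantor--Bernstein.

A few more lines give two further known results.

\begin{theorem}\label{T.more}
Let $(X,\cE)$ and $(Y,\cF)$ be uniformly locally finite coarse spaces.
\begin{enumerate}
\item\label{N1} If $\cstu(X)\cong\cstu(Y)$, then $X$ and $Y$ are coarsely equivalent.
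\item\label{N2} If $Y$ has property~A and $\cstu(X)$ is isomorphic to a hereditary \cstar-subalgebra of $\cstu(Y)$, then there is an injective coarse embedding $X\to Y$.
\end{enumerate}
\end{theorem}

Part \eqref{N1} contains \cite[Theorem~1.4]{BFV} and is due to Zhang \cite{Zhang}; we do not reprove his stronger, bijective conclusion without property~A. Part \eqref{N2} is the nontrivial half of \cite[Theorem~1.7]{BFV}. It fails without some hypothesis on $Y$, although for metric spaces a weaker one suffices \cite{Zhang2}.

In \S\ref{S.prelim} we fix notation and collect standard facts. Step (a) is carried out in \S\ref{S.large}. Steps (b) and (c), and the proofs of both theorems, are in \S\ref{S.bijection}.

\section{Preliminaries}\label{S.prelim}

\subsection{Coarse spaces}
For relations $R\subseteq Y\times X$ and $S\subseteq X\times Z$ and a set $A\subseteq X$, let $R^{-1}=\{(x,y)\mid (y,x)\in R\}$ and
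\begin{align*}
R\circ S&=\{(y,z)\mid (y,x)\in R\text{ and }(x,z)\in S\text{ for some }x\},\\
R[A]&=\{y\mid (y,x)\in R\text{ for some }x\in A\}.
\end{align*}
The \emph{degree} $\deg(R)$ is the supremum of the cardinalities of the horizontal and vertical sections of $R$.

A \emph{coarse structure} on $X$ is a family $\cE$ of subsets of $X\times X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, inverses, and compositions. It is \emph{uniformly locally finite} (\emph{u.l.f.}) if all entourages have finite degree.

A map $f\colon(X,\cE)\to(Y,\cF)$ is \emph{coarse} if $f\times f$ sends entourages to entourages. It is a \emph{coarse embedding} if, in addition, preimages of entourages under $f\times f$ are entourages. Maps $f,f'\colon X\to Y$ are \emph{close} if $\{(f(x),f'(x))\mid x\in X\}\in\cF$. A coarse map $f$ is a \emph{coarse equivalence} if, for some coarse $g\colon Y\to X$, both $g\circ f$ and $f\circ g$ are close to the identity. A map close to a coarse map is coarse, so a bijection $f$ is a coarse equivalence exactly when $f$ and $f^{-1}$ are coarse.

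\subsection{Matrices and uniform Roe algebras}
Let $(\delta_x)_{x\in X}$ be the standard basis of $\ell_2(X)$. We identify $\ell_\infty(X)$ with the diagonal operators, write $\chi_A$ for the projection onto $\ell_2(A)$, and put $\chi_x=\chi_{\{x\}}$. A bounded operator $a\colon\ell_2(X)\to\ell_2(Y)$ has entries $a_{yx}=\langle a\delta_x,\delta_y\rangle$. Its \emph{submatrices} are the operators $\chi_Ba\chi_A$, for $A\subseteq X$ and $B\subseteq Y$. For $\gamma>0$ let
\[
\supp(a)=\{(y,x)\mid a_{yx}\neq0\},\qquad
\supp_\gamma(a)=\{(y,x)\mid |a_{yx}|\geq\gamma\}.
\]
The rows and columns of a contraction $a$ have norm at most $1$, so in this case $\deg(\supp_\gamma(a))\leq\gamma^{-2}$.

If $R\subseteq Y\times X$ has finite degree, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E.CS}
\sum_{(y,x)\in R}|\eta(y)|\,|\xi(x)|\leq\deg(R)\,\|\eta\|\,\|\xi\|
\qquad(\eta\in\ell_2(Y),\ \xi\in\ell_2(X)).
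\end{equation}
Hence every matrix $a$ supported in $R$ satisfies
\begin{equation}\label{E.Schur}
\|a\|\leq\deg(R)\sup_{y,x}|a_{yx}|.
\end{equation}

For a u.l.f.\ space $(X,\cE)$, the $^*$-algebra $\cstu[X]$ consists of the bounded operators $a$ on $\ell_2(X)$ with $\supp(a)\in\cE$, and $\cstu(X)$ is its closure. All isomorphisms are understood to preserve adjoints. Since $\|a-b\|<\gamma$ implies $\supp_\gamma(a)\subseteq\supp(b)$, we have
\begin{equation}\label{E.level}
\supp_\gamma(a)\in\cE\quad\text{for all }a\in\cstu(X)\text{ and }\gamma>0.
\end{equation}

\subsection{Property A and ghosts}

\begin{definition}
A u.l.f.\ space $(Y,\cF)$ has \emph{property~A} if for all $E\in\cF$ and $\theta>0$ there are unit vectors $\xi_y\in\ell_2(Y)$, for $y\in Y$, such that $F=\{(y,z)\mid\xi_y(z)\neq0\}$ is an entourage and $\|\xi_y-\xi_{y'}\|<\theta$ for all $(y,y')\in E$.
\end{definition}

\begin{definition}
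A bounded operator $a\colon\ell_2(X)\to\ell_2(Y)$ is a \emph{ghost} if $\supp_\gamma(a)$ is finite for every $\gamma>0$.
\end{definition}

Property~A enters only through the next fact (see \cite[Proposition~11.43]{Roe}). We include the usual proof.

\begin{lemma}\label{L.ghost}
If a u.l.f.\ space $Y$ has property~A, then every ghost $a\in\cstu(Y)$ is compact.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $b\in\cstu[Y]$ with $\|a-b\|<\eps$. Take $(\xi_y)_y$ and $F$ as in the definition, for $E=\supp(b)$ and some $\theta$ with $\theta\deg(E)\|b\|<\eps$. Let $V$ be the isometry $\delta_y\mapsto\delta_y\otimes\xi_y$. The map $M(c)=V^*(c\otimes1)V$ is contractive, and it multiplies the entry $c_{yy'}$ by $\langle\xi_{y'},\xi_y\rangle$. By \eqref{E.Schur} we have $\|M(b)-b\|<\eps$, so $\|M(a)-a\|<3\eps$. Now $M(a)$ is a ghost supported in $F\circ F^{-1}$, so by \eqref{E.Schur} it is a norm limit of finitely supported matrices. Thus $a$ is within $3\eps$ of a compact operator.
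\end{proof}

\subsection{Matchings}\label{S.Hall}
Suppose that all sections of $R\subseteq Y\times X$ are finite. Hall's marriage theorem, in the infinite form of \cite{Hall}, says that if $|R[A]|\geq|A|$ for every finite $A\subseteq X$, then some injection $f\colon X\to Y$ satisfies $(f(x),x)\in R$ for all $x$. If $R^{-1}$ satisfies the same condition, then $f$ can be taken bijective. Indeed, we then also have an injection $g\colon Y\to X$ with $(y,g(y))\in R$ for all $y$, and the Cantor--Bernstein construction gives a bijection that agrees at each point with $f$ or with $g^{-1}$.

\section{Large entries and entourages}\label{S.large}

No geometric hypothesis is needed in this section. Its first lemma is standard (cf.\ \cite[Lemma~3.1]{SW} and \cite[Proposition~3.2]{Zhang}). We give a proof that covers disconnected spaces and the uncompleted algebras.

\begin{lemma}\label{L.spatial}
Let $(X,\cE)$ and $(Y,\cF)$ be u.l.f.\ spaces, and let $\Phi$ be an isomorphism $\cstu(X)\to\cstu(Y)$ or $\cstu[X]\to\cstu[Y]$. Then there is a unitary $U\colon\ell_2(X)\to\ell_2(Y)$ with $\Phi(a)=UaU^*$ for all $a$.
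\end{lemma}

\begin{proof}
Let $Z\subseteq X$ contain exactly one point from each class of the equivalence relation $\bigcup\cE$. For $z\in Z$, choose a unit vector $\eta_z$ in the range of the projection $\Phi(\chi_z)$. For $a,b$ in the domain of $\Phi$ and $z,z'\in Z$, the operator $\chi_{z'}b^*a\chi_z$ is zero if $z\neq z'$ and is $\langle a\delta_z,b\delta_z\rangle\chi_z$ if $z=z'$. Applying $\Phi$ gives
\[
\langle\Phi(a)\eta_z,\Phi(b)\eta_{z'}\rangle=\langle a\delta_z,b\delta_{z'}\rangle.
\]
Every basis vector of $\ell_2(X)$ has the form $a\delta_z$. Hence $a\delta_z\mapsto\Phi(a)\eta_z$ extends to an isometry $U$, and $Ua=\Phi(a)U$ for all $a$. For $y\in Y$, the operator $\chi_yU=U\Phi^{-1}(\chi_y)$ is nonzero, so its range $\C\delta_y$ lies in the range of $U$. Thus $U$ is unitary.
\end{proof}

Both this unitary and its adjoint fit the following setting.

\begin{assumption}\label{A}
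The spaces $(X,\cE)$ and $(Y,\cF)$ are u.l.f., and $U\colon\ell_2(X)\to\ell_2(Y)$ is a contraction such that $U\cstu(X)U^*\subseteq\cstu(Y)$.
\end{assumption}

\begin{lemma}\label{L.Bang}
Under Assumption~\ref{A}, let $\gamma>0$ and $R=\supp_\gamma(U)$. Then $R\circ E\circ R^{-1}\in\cF$ for every $E\in\cE$. In particular, a map $f\colon X\to Y$ with $|U_{f(x)x}|\geq\gamma$ for all $x$ is coarse.
\end{lemma}

\begin{proof}
The relation $F=R\circ E\circ R^{-1}$ has finite degree, because $R$ and $E$ do. By \eqref{E.level}, it suffices to find a bounded operator $a$ supported in $E$ such that $F\subseteq\supp_{\gamma^4}(UaU^*)$.

For $p=(y,y')\in F$, define $v_p\in\ell_2(E)$ by $v_p(x,x')=\overline{U_{yx}}\,U_{y'x'}$. The definition of $F$ gives $\|v_p\|_2\geq\gamma^2$. Viewing $a\in\ell_2(E)$ as a matrix supported in $E$, we have
\[
(UaU^*)_p=\langle a,v_p\rangle.
\]
Given a finite $G\subseteq F$, choose signs $s_p=\pm1$ that maximize the $\ell_2(E)$-norm of $a_G=\sum_{p\in G}s_pv_p$. Reversing one sign cannot increase this norm, so $\|a_G-2s_pv_p\|_2^2\leq\|a_G\|_2^2$. Expanding the square, we get
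\begin{equation}\label{E.Bang}
|(Ua_GU^*)_p|\geq s_p\operatorname{Re}\langle a_G,v_p\rangle\geq\|v_p\|_2^2\geq\gamma^4
\qquad(p\in G).
\end{equation}
On the other hand, \eqref{E.CS} applied to two columns of $U$ shows that
\[
|a_G(x,x')|\leq\sum_{(y,y')\in F}|U_{yx}|\,|U_{y'x'}|\leq\deg(F).
\]
By \eqref{E.Schur}, the operator norm of $a_G$ is at most $\deg(E)\deg(F)$. The net $(a_G)_G$ therefore has a cluster point $a$ in the weak operator topology. This $a$ is supported in $E$, and \eqref{E.Bang} gives $|(UaU^*)_p|\geq\gamma^4$ for every $p\in F$.

The last assertion follows since $(f\times f)[E]\subseteq F$.
\end{proof}

\section{Obtaining the bijection}\label{S.bijection}

\subsection{The case of property A}
It remains to find a bijection along which the entries of $U$ are bounded away from zero. We first examine the ghost submatrices of $U$, using the computation of \cite[Lemma~4.2]{Zhang}.

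\begin{lemma}\label{L.square}
Under Assumption~\ref{A}, suppose that $U$ is an isometry and that $T=\chi_BU\chi_A$ is a ghost. Then $TT^*$ is a ghost in $\cstu(Y)$. If $Y$ has property~A, then $T$ is compact.
\end{lemma}

\begin{proof}
The operator $TT^*=\chi_B(U\chi_AU^*)\chi_B$ belongs to $\cstu(Y)$, and the second assertion follows from the first by Lemma~\ref{L.ghost}. Since $|(TT^*)_{yy'}|\leq\|T^*\delta_y\|\,\|T^*\delta_{y'}\|$ and $\|T\|\leq1$, it is enough to show that, for each $\eps>0$, only finitely many $y$ satisfy $\|T^*\delta_y\|\geq\eps$.

Suppose this fails for some $\eps$. As $T$ is a ghost, there are $y_1,y_2,\ldots\in B$ with $\|T^*\delta_{y_n}\|\geq\eps$ and $\sup_x|T_{y_nx}|^2\leq2^{-n}$. Let $s\in\ell_\infty(X)$ vanish off $A$ and take independent, uniformly distributed values $\pm1$ on $A$. For every outcome, $b=UsU^*$ belongs to $\cstu(Y)$ and
\[
\|b\delta_{y_n}\|=\|UsT^*\delta_{y_n}\|=\|T^*\delta_{y_n}\|\geq\eps.
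\]
The entry $b_{zy_n}=\sum_xs_xU_{zx}\overline{T_{y_nx}}$ has variance $\sigma_{zn}=\sum_x|U_{zx}|^2|T_{y_nx}|^2$. Note that $\sigma_{zn}\leq2^{-n}$ and $\sum_z\sigma_{zn}\leq1$, and that only countably many $x$ and $z$ contribute to these sums. Expanding the fourth power shows that $\mathbb E|\sum_xs_xc_x|^4\leq3(\sum_x|c_x|^2)^2$ for absolutely summable $(c_x)_x$. Hence
\[
\mathbb E\sum_{n,z}|b_{zy_n}|^4\leq3\sum_{n,z}\sigma_{zn}^2\leq3\sum_n2^{-n}<\infty,
\]
and we can fix an outcome for which $\sup_z|b_{zy_n}|\to0$.

Choose $c\in\cstu[Y]$ with $\|b-c\|<\eps/2$, and let $N=\deg(\supp(c))$. The part of $b\delta_{y_n}$ outside the support of $c\delta_{y_n}$ has norm less than $\eps/2$. Therefore
\[
\eps\leq\|b\delta_{y_n}\|\leq\eps/2+\sqrt N\,\sup_z|b_{zy_n}|,
\]
which is false for large $n$.
\end{proof}

The next lemma concerns matrices only; $X$ and $Y$ may be any sets.

\begin{lemma}\label{L.alternative}
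Let $U\colon\ell_2(X)\to\ell_2(Y)$ be an isometry all of whose ghost submatrices are compact. Then there are $\gamma>0$ and an injection $f\colon X\to Y$ with $|U_{f(x)x}|\geq\gamma$ for all $x$. If $U$ is unitary, then $f$ can be chosen bijective.
\end{lemma}

\begin{proof}
We claim that there is $\gamma>0$ such that, for all $A\subseteq X$ and $B\subseteq Y$,
\begin{equation}\label{E.small}
(B\times A)\cap\supp_\gamma(U)=\emptyset\quad\text{implies}\quad\|\chi_BU\chi_A\|<1.
\end{equation}
Otherwise, for each $k\geq1$ there is a submatrix $T_k=\chi_{D_k}U\chi_{C_k}$ of norm $1$ whose entries have modulus less than $1/k$. These entries are dominated by those of $U$, so each fixed row and each fixed column of $T_k$ tends to $0$ in norm as $k\to\infty$.

We recursively choose pairwise disjoint finite sets $A_n\subseteq X$, and finite sets $B_n\subseteq Y$, such that for all $m,n\geq1$,
\begin{equation}\label{E.hump}
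\|\chi_{B_n}U\chi_{A_n}\|>\frac12
\qquad\text{and}\qquad
|U_{yx}|<\frac1{\max(m,n)}\ \text{ on }B_m\times A_n.
\end{equation}
At stage $n$, let $A'$ and $B'$ be the unions of the sets already chosen, and let $S=\supp_{1/n}(U)$. The sets $X_0=A'\cup S^{-1}[B']$ and $Y_0=S[A']$ are finite. So for some large $k\geq n$, deleting from $T_k$ the columns in $X_0$ and the rows in $Y_0$ leaves a matrix of norm greater than $1/2$. Some finite $A_n\subseteq C_k\setminus X_0$ and $B_n\subseteq D_k\setminus Y_0$ then satisfy the first inequality in \eqref{E.hump}. The second holds on $B_n\times A_n$ because $k\geq n$, and on $B'\times A_n$ and $B_n\times A'$ by the choice of $X_0$ and $Y_0$.

Let $T$ be the submatrix of $U$ with rows $\bigcup_nB_n$ and columns $\bigcup_nA_n$. By the second inequality in \eqref{E.hump}, $T$ is a ghost. By the first, $\|T\chi_{A_n}\|>1/2$ for all $n$, so $T$ is not compact. This contradiction proves the claim.

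Now let $R=\supp_\gamma(U)$, a relation of finite degree, and let $A\subseteq X$ be finite. By \eqref{E.small}, $\|(1-\chi_{R[A]})U\chi_A\|<1$. As $U$ is an isometry, $\chi_{R[A]}U$ is injective on $\ell_2(A)$, and so $|R[A]|\geq|A|$. If $U$ is unitary, the same argument applied to $U^*$ gives $|R^{-1}[B]|\geq|B|$ for all finite $B\subseteq Y$. Both assertions follow from \S\ref{S.Hall}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
If $f$ is a bijective coarse equivalence, the unitary $\delta_x\mapsto\delta_{f(x)}$ conjugates $\ell_\infty(X)$, $\cstu[X]$, and $\cstu(X)$ onto the corresponding algebras of $Y$. So \eqref{M1} implies \eqref{M2} and \eqref{M3}. Clearly \eqref{M2} implies \eqref{M4}. By Lemma~\ref{L.spatial}, an isomorphism as in \eqref{M3} extends to the closures, so \eqref{M3} implies \eqref{M4}.

Assume \eqref{M4}, and let $U$ be the unitary given by Lemma~\ref{L.spatial}. By Lemma~\ref{L.square}, all ghost submatrices of $U$ are compact. Lemma~\ref{L.alternative} gives $\gamma>0$ and a bijection $f\colon X\to Y$ with $|U_{f(x)x}|\geq\gamma$ for all $x$. By Lemma~\ref{L.Bang}, applied to $U$ and to $U^*$, both $f$ and $f^{-1}$ are coarse. This is \eqref{M1}.
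\end{proof}

\subsection{Coarse equivalences and embeddings}
We end with the two by-products stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{T.more}]
\eqref{N1} Let the unitary $U$ implement the isomorphism. If $\inf_y\sup_x|U_{yx}|=0$, then $T=\chi_BU$ is a ghost for some infinite $B\subseteq Y$. This contradicts Lemma~\ref{L.square}, since $TT^*=\chi_B$ is not a ghost. The same applies to $U^*$. So for some $\gamma>0$ and $R=\supp_\gamma(U)$, there are maps $f\colon X\to Y$ and $g\colon Y\to X$ with $(f(x),x)\in R$ and $(y,g(y))\in R$ for all $x$ and $y$. By Lemma~\ref{L.Bang} these maps are coarse, and $R\circ R^{-1}$ and $R^{-1}\circ R$ are entourages. The former contains all pairs $(f(g(y)),y)$, and the latter all pairs $(g(f(x)),x)$.

\eqref{N2} Let $\Phi$ be an isomorphism onto a hereditary subalgebra. Its range is $q\cstu(Y)q$, where $q=\Phi(1)$. The proof of Lemma~\ref{L.spatial} gives an isometry $U$ with $Ua=\Phi(a)U$ for all $a$; in particular $qU=U$. The last step of that proof, with $q\chi_yq$ in place of $\chi_y$, shows that every nonzero $q\delta_y$ lies in the range of $U$. Thus $UU^*=q$ and $\Phi(a)=UaU^*$, so both $U$ and $U^*$ satisfy Assumption~\ref{A}. Lemmas~\ref{L.square} and~\ref{L.alternative} give $\gamma>0$ and an injection $f$ with $(f(x),x)\in R=\supp_\gamma(U)$ for all $x$. By Lemma~\ref{L.Bang}, $f$ is coarse and $(f\times f)^{-1}[F]\subseteq R^{-1}\circ F\circ R\in\cE$ for every $F\in\cF$.
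\end{proof}

\end{document}
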